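\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\lk}{\mathcal L}
\newcommand{\Hs}{\mathcal H}
\newcommand{\U}{\mathcal U}

\begin{document}

\title{Volume and linking on a three sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Croke's theorem that a Riemannian three sphere of small volume carries a short closed curve linking its antipodal image, and hence has either a short closed geodesic or two nearby antipodal points. The proof rests on the coarea inequality and Stokes' theorem, and does not use the filling radius.
\end{abstract}

\section{Introduction}

Let $g$ be a Riemannian metric on $S^3$. Write $\Vol(g)$ for its volume and $L(g)$ for the least length of a nonconstant closed geodesic. An \emph{antipodal map} is a smooth involution $A$ of $S^3$ without fixed points; it need not be an isometry. Put $D(g,A)=\min_x d(x,Ax)$ and $D(g)=\sup_A D(g,A)$. We give a new proof of the following theorem, which Croke \cite{Cr2} proved with the constant $\frac1{3180}$.

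\begin{theorem}\label{main}
Every Riemannian metric $g$ on $S^3$ satisfies
$$\Vol(g)^{\frac13}\geq \tfrac1{14}\min\{L(g),2D(g)\}.$$
\end{theorem}

On $S^2$ the area controls each of the two lengths separately, by theorems of Berger \cite{Be} for $D$ and of Croke \cite{Cr1} for $L$. On $S^3$ the volume does not control $D$ alone \cite{Cr3}, and whether it controls $L$ alone is a long-standing question. See \cite{DH} for a recent account, and for the case of convex hypersurfaces.

Croke bounds the filling radius from below by extending a chain map over a four dimensional filling, one skeleton after another. The volume then enters through Gromov's filling radius theorem \cite{Gr}. That theorem now has a short proof. It follows from Guth's bound on the Urysohn width \cite{Gu}, for which Papasoglu \cite{Pa} found a simple argument, refined by Nabutovsky \cite{Na}. Thus the shortest earlier route to Theorem \ref{main} that we know leads from volume to width, from width to a filling in $L^\infty$, and then through Croke's construction. It gives the constant $1/(12\sqrt[3]{3})\approx 1/17.3$. We replace the last two stages by one identity, equation \eqref{identity}, and we prove the first stage in full.

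We begin with Croke's reduction. Two closed curves \emph{link} if they meet or have nonzero linking number. Let $L(g,A)$ be the infimum of the lengths of closed curves $\gamma$ that link $A\gamma$. Then
$$L(g,A)\geq\min\{L(g),2D(g,A)\}.$$
Indeed, if $\gamma$ is shorter than $L(g)$, Birkhoff's curve shortening process (see \cite{Cr1}) contracts it to a point through curves $\gamma_t$ no longer than $\gamma$. If $\gamma$ is also shorter than $2D(g,A)$, each $\gamma_t$ has diameter less than $D(g,A)$ and so misses $A\gamma_t$. The linking number of $\gamma_t$ with $A\gamma_t$ is therefore constant, and hence zero. So it is enough to prove the following, which is also in \cite{Cr2} with the constant $\frac1{3180}$.

\begin{theorem}\label{main2}
Every Riemannian metric $g$ and antipodal map $A$ on $S^3$ satisfy
$$\Vol(g)^{\frac13}\geq \tfrac1{14}L(g,A).$$
\end{theorem}

Call a finite open cover of $(S^3,g)$ \emph{thin} if each member lies in an open ball of radius $1$ and no point belongs to more than three members. Scale $g$ so that $\Vol(g)^{\frac13}=\frac6{14}$. Since $(\frac6{14})^3<\frac1{12}<\frac\pi{36}$, Theorem \ref{main2} is a consequence of the next two statements.

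\begin{theorem}\label{cover}
If $\Vol(g)<\frac{\pi}{36}$, then $(S^3,g)$ has a thin cover.
\end{theorem}

\begin{theorem}\label{link}
If $(S^3,g)$ has a thin cover, then $L(g,A)<6$ for every antipodal map $A$.
\end{theorem}

Theorem \ref{cover} is the width bound, and is not new. Section \ref{seccover} presents Papasoglu's minimization argument with Nabutovsky's choice of radii, arranged so as to produce the cover directly. (Nabutovsky \cite{Na} obtains $\frac13$ in place of $\frac\pi{36}$; quoting this would improve our $\frac1{14}$ to $\frac19$.)

The new part is the proof of Theorem \ref{link} in Section \ref{seclink}. From \cite{Cr2} it keeps the idea of joining two short loops and using the symmetry of the linking number. Its main computation is modelled on the \v Cech--de Rham argument \cite{BT}. Karasev used covers to bypass the filling radius in the systolic inequality; his argument appears in \cite{Na}.

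\section{Notation and preliminaries}

We write $B(p,r)$ for the open metric ball and $S(p,r)$ for the metric sphere. Curves and chains are piecewise smooth. We use two standard tools.

The first is Hausdorff measure $\Hs^k$, which we define by the sums $\sum(\diam E_m)^k$ with no normalizing factor. Thus $\Hs^0$ counts points and $\Hs^3=\frac6\pi\Vol$. For compact $X$ and $k\geq1$, the coarea inequality \cite[2.10.25]{Fe} reads
\begin{equation}\label{coarea}
\int_0^r\Hs^{k-1}(X\cap S(p,t))\,dt\leq\Hs^k(X\cap B(p,r)),
\end{equation}
where the integral may be read as an upper integral. It follows from Fatou's lemma, because a set $E_m$ meets $S(p,t)$ only for $t$ in an interval of length $\diam E_m$.

The second is the linking number $\lk(a,b)$ of disjoint $1$-cycles in $S^3$, which is bilinear and symmetric. An antipodal map has no fixed point, so it is homotopic to $x\mapsto-x$ and preserves the orientation of $S^3$. Hence, when $a$ misses $Ab$,
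\begin{equation}\label{sym}
\lk(a,Ab)=\lk(Aa,b)=\lk(b,Aa).
\end{equation}
Linking numbers compute integrals of closed forms. Let $\omega$ be a closed $2$-form with compact support in an open set $W\subset S^3$, and let $T$ be a $2$-chain in $S^3$ whose boundary misses $W$. Then
\begin{equation}\label{dual}
\lk(a,\partial T)=0\text{ for all $1$-cycles $a$ in }W
\quad\Longrightarrow\quad\int_T\omega=0.
\end{equation}
Indeed, by Poincar\'e duality $H^2_c(W)\cong H_1(W;\mathbb R)$, the form $\omega$ is a linear combination of Thom forms of circles $a_m\subset W$, plus a form $d\eta$ with $\eta$ compactly supported in $W$ (see \cite{BT}). The integrals of these forms over $T$ are $\lk(a_m,\partial T)$ and $0$.

\section{Proof of Theorem \ref{cover}}\label{seccover}

Call a compact set $X\subset S^3$ \emph{$k$-light} if there is an $\epsilon>0$ such that for every $p\in S^3$ some $r\in(0,1]$ satisfies
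$$\Hs^k(X\cap B(p,r))<\frac{r^k}{k!}-\epsilon.$$
By hypothesis $S^3$ is $3$-light, with $r=1$. A $0$-light set is empty.

By a \emph{packing} we mean a finite family $\U$ of disjoint open subsets of $S^3$, each lying in an open ball of radius $1$. Let $X(\U)$ be the compact set of points of $X$ that $\U$ leaves uncovered. We show that if $X$ is $k$-light and $k\geq1$, then $X(\U)$ is $(k-1)$-light for some packing $\U$. Applied for $k=3,2,1$, this gives three packings that together cover $S^3$, and their union is a thin cover.

\medskip\noindent{\bf Step 1: Inserting a ball}

By \eqref{coarea}, for each $p$ there is a radius $t_p\in(0,1)$ such that the sphere $S_p=S(p,t_p)$ satisfies
$$\Hs^{k-1}(X\cap S_p)<\frac{t_p^{k-1}}{(k-1)!}-\epsilon.$$
Put $B_p=B(p,t_p)$. From any packing $\U$ we get a packing $\U_p$ by deleting $\overline{B_p}$ from every member and adding $B_p$ as a new member. Then
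\begin{equation}\label{insert}
X(\U_p)\subset(X(\U)\setminus B_p)\cup(X\cap S_p).
\end{equation}

\medskip\noindent{\bf Step 2: Minimizing}

Finitely many of the $B_p$ cover $X$. Inserting them in turn into the empty packing, we see from \eqref{insert} that $\Hs^{k-1}(X(\U))$ is finite for some $\U$. Choose $\U$ so that this measure is within $\epsilon/2$ of its infimum. For every $p$, comparison with $\U_p$ gives
$$\Hs^{k-1}(X(\U)\cap B_p)\leq\Hs^{k-1}(X\cap S_p)+\frac\epsilon2
<\frac{t_p^{k-1}}{(k-1)!}-\frac\epsilon2.$$
So $X(\U)$ is $(k-1)$-light.\qed

\section{Proof of Theorem \ref{link}}\label{seclink}

Let the sets $U_i\subset B(p_i,1)$ form a thin cover, and suppose that $L(g,A)\geq6$. We will write $1$ as a sum of integrals, each of which vanishes.

\medskip\noindent{\bf Step 1: Short loops}

\emph{If $b$ is a loop at $p$ of length less than $4$, then $Ab$ misses $B(p,1)$ and has linking number zero with every $1$-cycle in $B(p,1)$.}

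Let $a$ be a loop at $p$ of length less than $2$. The loops $a$, $b$ and their concatenation $a+b$ are shorter than $6$, so none of them links its own image under $A$. In particular $a$ misses $Ab$, and by \eqref{sym}
$$2\lk(a,Ab)=\lk(a+b,Aa+Ab)-\lk(a,Aa)-\lk(b,Ab)=0.$$
The loops $a$ cover $B(p,1)$. They also generate its first homology: cut a closed curve in $B(p,1)$ into sufficiently short arcs, and join the division points to $p$ by minimizing geodesics. This proves the assertion.

\medskip\noindent{\bf Step 2: The identity}

Take a smooth partition of unity $\{\phi_i\}$, with $\phi_i$ compactly supported in $U_i$. Indices below run independently and may coincide. Let $e_{ij}$ be a minimizing geodesic from $p_i$ to $p_j$. Then
\begin{equation}\label{zero}
\phi_j(Ap_j)=0\qquad\text{and}\qquad\int_{Ae_{ij}}\phi_i\,d\phi_j=0.
\end{equation}
The first equation is Step 1 for a constant loop. In the second, the form is zero unless $U_i$ meets $U_j$. In that case $e_{ij}$ followed by its reverse is a loop at $p_i$ shorter than $4$, so $Ae_{ij}$ misses $U_i$.

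Fix a point $o$ and paths $P_i$ from $Ap_i$ to $o$. Since $H_1(S^3)=0$, there are $2$-chains $c_{ij}$ with $\partial c_{ij}=Ae_{ij}+P_j-P_i$. The chain $T_{ijk}=c_{ij}+c_{jk}+c_{ki}$ then has boundary $A(e_{ij}+e_{jk}+e_{ki})$. Using $\sum\phi_i=1$ and $\sum d\phi_i=0$, Stokes' theorem and \eqref{zero}, we find
\begin{equation}\label{identity}
\begin{aligned}
\sum_{i,j,k}\int_{T_{ijk}}\phi_k\,d\phi_i\wedge d\phi_j
&=\sum_{i,j}\int_{c_{ij}}d\phi_i\wedge d\phi_j
=\sum_{i,j}\int_{P_j-P_i}\phi_i\,d\phi_j\\
&=\sum_j\int_{P_j}d\phi_j=\sum_j\phi_j(o)=1.
\end{aligned}
\end{equation}
Here the integrals over $c_{jk}$ cancel on summing over $i$, and those over $c_{ki}$ and over $P_i$ cancel on summing over $j$.

\medskip\noindent{\bf Step 3: Every term vanishes}

Fix $i,j,k$. The form $\omega=\phi_k\,d\phi_i\wedge d\phi_j$ has compact support in $W=U_i\cap U_j\cap U_k$. Near any point, all but at most three functions of the partition vanish identically, and the remaining ones add up to $1$. Any three of the differentials are therefore linearly dependent, so $d\omega=0$.

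If $W$ is empty, then $\omega=0$. Otherwise join a point of $W$ to $p_i$, $p_j$ and $p_k$ by minimizing geodesics. This splits the cycle $e_{ij}+e_{jk}+e_{ki}$ into three triangles. They are loops at $p_i$, $p_j$ and $p_k$ respectively, each of length less than $2+1+1=4$. Since $W$ lies in the unit ball about each of these points, Step 1 shows that the images of the triangles under $A$ miss $W$ and have linking number zero with every $1$-cycle in $W$. The same then holds for their sum $\partial T_{ijk}$. By \eqref{dual} we get $\int_{T_{ijk}}\omega=0$ for all $i,j,k$, which contradicts \eqref{identity}.\qed

\begin{thebibliography}{Cr3}

\bibitem[Be]{Be} M. Berger, \emph{Volume et rayon d'injectivit\'e dans les vari\'et\'es riemanniennes de dimension 3}, Osaka J. Math. 14 (1977), 191--200.

\bibitem[BT]{BT} R. Bott and L. Tu, \emph{Differential Forms in Algebraic Topology}, Graduate Texts in Mathematics 82, Springer, 1982.

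\bibitem[Cr1]{Cr1} C. Croke, \emph{Area and the length of the shortest closed geodesic}, J. Differential Geom. 27 (1988), 1--21.

\bibitem[Cr2]{Cr2} C. Croke, \emph{The volume and lengths on a three sphere}, Comm. Anal. Geom. 10 (2002), 467--474; arXiv:math/0003102.

\bibitem[Cr3]{Cr3} C. Croke, \emph{Small volume on big $n$-spheres}, Proc. Amer. Math. Soc. 136 (2008), 715--717.

\bibitem[DH]{DH} J. Dibble and J. A. Hoisington, \emph{Area and antipodal distance in convex hypersurfaces}, arXiv:2604.02667.

\bibitem[Fe]{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem[Gr]{Gr} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. 18 (1983), 1--147.

\bibitem[Gu]{Gu} L. Guth, \emph{Volumes of balls in Riemannian manifolds and Uryson width}, J. Topol. Anal. 9 (2017), 195--219.

\bibitem[Na]{Na} A. Nabutovsky, \emph{Linear bounds for constants in Gromov's systolic inequality and related results}, Geom. Topol. 26 (2022), 3123--3142; arXiv:1909.12225.

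\bibitem[Pa]{Pa} P. Papasoglu, \emph{Uryson width and volume}, Geom. Funct. Anal. 30 (2020), 574--587; arXiv:1909.03738.

\end{thebibliography}

\end{document}
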